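# Hall algebras of τ-complexes up to homotopy, and positivity for quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize every quasi-split ıquantum group with symmetric Cartan matrix in a quotient of a Hall algebra, removing the assumption that the integers $c_{i,\tau i}$ are even. We deduce that the dual canonical basis has positive multiplication in type AIII$_{2r}$, the remaining quasi-split ADE case. We then prove that its coproduct is positive, for all quasi-split ADE types and for the whole quantum group.

## 1. Introduction

Let $(c_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix, $(\alpha_i,\alpha_j)=c_{ij}$ its bilinear form, and $\tau$ an involution of $I$ preserving it. We use the conventions of [BG, C2]. The $\mathbb Q(v^{1/2})$-algebra $\widehat U$ is generated by $E_i,F_i$ and commuting elements $K_i,K_i'$, which are not inverted. The relations are the quantum Serre relations,
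$$[E_i,F_j]=\delta_{ij}(v^{-1}-v)(K_i-K_i'),\qquad K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i,$$
and the last two with $K_i',v^{-1}$ in place of $K_i,v$. The elements $K_i,K_i'$ are grouplike, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=1\otimes F_i+F_i\otimes K_i'.$$
The universal ıquantum group $\widehat U^\imath\subset\widehat U$ is generated by $B_i=F_i+E_{\tau i}K_i'$ and $k_i=K_iK'_{\tau i}$. It is a coideal:
$$\Delta B_i=1\otimes F_i+B_i\otimes K_i'+k_{\tau i}\otimes E_{\tau i}K_i',\qquad \Delta k_i=k_i\otimes K_iK'_{\tau i}.\tag{1.1}$$
Put $\mathbb K_i=v^{c_{i,\tau i}/2}k_i$, and write $\mathbb K_\alpha$ ($\alpha\in\mathbb N^I$) for the monomials in these elements.

### Previous results

**Hall algebras.** Extending Bridgeland [Bri], Lu and Wang realized ıquantum groups by Hall algebras when all $c_{i,\tau i}$ are even [LW1, LW2]. Lu and Ruan [LR] generalized the construction to *ϱ-complexes*: pairs $(M,d:M\to\varrho M)$ with $\varrho(d)d=0$, where $\varrho$ is an involution of a hereditary category. The parity condition is forced in this framework, because $\varrho$ identifies $\operatorname{Ext}^1(S_i,S_{\tau i})$ with $\operatorname{Ext}^1(S_{\tau i},S_i)$. It excludes type AIII$_{2r}$, that is, $A_{2r}$ with $\tau\ne1$.

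**Products.** Qin [Q] constructed a dual canonical basis of $\widehat U$ in type ADE, with positive multiplication. Lu and Wang [LW3] did the same for $\widehat U^\imath$ in all quasi-split ADE types except AIII$_{2r}$. Lu and Pan [LP] gave a Hall algebra construction of this basis and expressed the expectation that it exists in other types and is positive in symmetric types. Chen, Lu, Pan, Ruan and Wang [C2] constructed it algebraically in all quasi-split finite types, by a method that does not give positivity. For $\widehat U$ it is the double canonical basis of Berenstein and Greenstein [BG]; see [C2].

**Coproducts.** Lu and Zhao [LZ] described the coproduct in ıHall algebras and proved its integrality. I know of no general positivity theorem for the coproduct in these bases, even for $\widehat U$. The positivity theorems of Fan–Li [FL] and Fang–He [FH] concern different bases, the canonical bases of the modified algebras.

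### New results

**Theorem A.** For every symmetric $(c_{ij})$ and every $\tau$, the specialization of $\widehat U^\imath$ at $v^2=q$ embeds in the quotient Hall algebra $\mathcal H$ of §2, with $B_i$ sent to the simple module $[S_i]$. In finite type the embedding is an isomorphism.

**Theorem B.** In every quasi-split ADE type, including AIII$_{2r}$, the multiplicative structure constants of the dual canonical basis of $\widehat U^\imath$ lie in $\mathbb N[v^{\pm1/2}]$.

**Theorem C.** In every quasi-split ADE type, the matrix coefficients of
$$\Delta:\widehat U^\imath\to\widehat U^\imath\otimes\widehat U\qquad\text{and}\qquad\Delta:\widehat U\to\widehat U\otimes\widehat U$$
in the dual canonical bases lie in $\mathbb N[v^{\pm1/2}]$.

Theorem A is new when some $c_{i,\tau i}$ is odd, and Theorem B is new for AIII$_{2r}$. We make no claim about Satake diagrams with black nodes, or about positivity outside finite type.

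We keep the twisted complexes of [LR], but twist only the underlying graded vector spaces. The arrows of the quiver are taken up to homotopy, and each homotopy contributes an additive character. On an edge reversed by $\tau$ this produces a Fourier kernel, in the spirit of Lusztig's change of orientation [Lu]. The same homotopies give the purity needed for Theorem C.

## 2. The Hall algebra

### 2.1. Definition

Order the $\tau$-orbits in $I$ and choose a preferred vertex in each. Let $Q$ be the acyclic quiver with $-c_{ij}$ arrows $i\to j$ in each of two cases:

- the orbit of $i$ precedes that of $j$; these arrows form $\Omega_1$;
- $i$ is preferred and $j=\tau i\neq i$; these arrows form $\Omega_0$.

Put $\Omega=\Omega_0\sqcup\Omega_1$. Let $\Omega^\pm$ consist of the arrows $\rho:s\rho\to t\rho$ in $\Omega$ and their reverses $\bar\rho$. Lift $\tau$ to an involution of $\Omega^\pm$ that commutes with reversal, preserves $\Omega_1$, and satisfies $\tau\rho=\bar\rho$ on $\Omega_0$.

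For dimension vectors, write $m\cdot n$ for the dot product and put
$$\hat m=m+\tau m,\qquad e(m,n)=\sum_{\rho\in\Omega}m_{s\rho}n_{t\rho},$$
$$\theta(m,n)=\tfrac12\big(e(n,m)-e(m,n)\big),\qquad \kappa(m)=\tfrac12\big(m\cdot m+e(m,m)\big).$$
Let $e_0,e_1$ be the contributions of $\Omega_0,\Omega_1$ to $e$.

A map of $I$-graded spaces is *odd* if it sends degree $i$ to degree $\tau i$. A *module* is a triple $M=(V,d,x)$, where $V$ is a finite-dimensional $I$-graded $\mathbb F_q$-space, $d:V\to V$ is odd with $d^2=0$, and
$$x\in E_V=\bigoplus_{\rho\in\Omega}\operatorname{Hom}(V_{s\rho},V_{t\rho}).$$
No relation between $d$ and $x$ is imposed. Modules with $d=0$ are representations of $Q$. We write $m,n$ for the dimension vectors of $M,N$.

Work over $\overline{\mathbb Q}_\ell$, with a chosen fourth root $v^{1/2}$ of $q$ and a nontrivial additive character $\psi$ of $\mathbb F_q$. The Hall algebra has the isomorphism classes of modules as a basis, with product
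$$[M]*[N]=v^{\theta(m,n)}\sum_L[L].\tag{2.1}$$
Here $L$ runs over all block upper triangular module structures on $V_N\oplus V_M$ with diagonal blocks $N,M$. This product is visibly associative. In the basis $v^{\kappa(m)}[M]$ it is the usual Hall product of [Bri, LR], twisted by the Euler form of $Q$.

A *homotopy* is an element $g$ of
$$\mathfrak h_V=\bigoplus_{\rho\in\Omega^\pm}\operatorname{Hom}(V_{s\rho},V_{\tau t\rho}).$$
Set $z_\rho(g)=dg_\rho\pm g_{\tau\rho}d$, with the minus sign exactly when $\bar\rho\in\Omega_1$. Split $z(g)$ into
$$u(g)=(z_\rho)_{\rho\in\Omega}\in E_V,\qquad \xi(g)=(z_{\bar\rho})_{\rho\in\Omega}\in E_V^*,$$
using the trace pairing. Put
$$c(g)=\sum_{\rho\in\Omega_0}\operatorname{tr}(dg_{\bar\rho}dg_\rho),\qquad \phi(g,x)=\langle\xi(g),x\rangle+c(g).$$
Define $\mathcal H$ to be the quotient of the Hall algebra by the linear relations
$$[V,d,x+u(g)]=\psi(\phi(g,x))\,[V,d,x].\tag{2.2}$$

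### 2.2. A basis

Call $M$ *compatible* if every $x_\rho$ preserves $\ker d$ and $\operatorname{im}d$, and $dx_\rho=x_{\tau\rho}d$ for $\rho\in\Omega_1$. Then $H(M)=\ker d/\operatorname{im}d$ is a representation of $Q$. For $\rho\in\Omega_0$, let $x'_\rho,x''_\rho$ be the maps induced on $V/\ker d$ by $x_\rho$ and $d^{-1}x_\rho d$. They go in opposite directions, so we can define
$$w(M)=\sum_{\rho\in\Omega_0}\operatorname{tr}(x''_\rho x'_\rho).$$

**Lemma 2.1.** Fix $(V,d)$.

(a) If $x$ is not compatible, some $g$ satisfies $u(g)=0$ and $\psi(\phi(g,x))\neq1$.

(b) The space $u(\mathfrak h_V)$ consists of the compatible elements that induce zero on homology.

(c) If $x$ is compatible, then $\phi(g,x)=w(x+u(g))-w(x)$.

*Proof.* (a) On each of the following subspaces of $\mathfrak h_V$, both $u$ and $c$ vanish, so $\phi$ is linear in $g$.

- If $g$ is supported on the reverses of $\Omega_1$, then $\phi=\sum_{\rho\in\Omega_1}\operatorname{tr}\big(g_{\bar\rho}(x_\rho d-dx_{\tau\rho})\big)$.
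- If $g$ is supported on one $\rho\in\Omega_0$ and $dg_\rho=0$, then $\phi=\operatorname{tr}(g_\rho dx_\rho)$.
- If $g$ is supported on $\bar\rho$, with $\rho\in\Omega_0$ and $g_{\bar\rho}d=0$, then $\phi=\operatorname{tr}(g_{\bar\rho}x_\rho d)$.

These functionals all vanish exactly when $x$ is compatible.

(b) One inclusion follows from $d^2=0$. Conversely, let $u$ be compatible with $u(\ker d)\subset\operatorname{im}d$. Choose an odd $\sigma$ with $d\sigma d=d$, and put
$$g_\rho=\sigma u_\rho(1-\sigma d),\qquad g_{\bar\rho}=u_\rho\sigma\qquad(\rho\in\Omega_0),$$
$$g_\rho=\sigma u_\rho(1-\sigma d)+(1-\sigma d)u_{\tau\rho}\sigma\qquad(\rho\in\Omega_1).$$
In both cases $dg_\rho=u_\rho(1-\sigma d)$ and $g_{\tau\rho}d=u_\rho\sigma d$. Hence $u(g)=u$.

(c) The arrows in $\Omega_1$ contribute zero, by the first formula in (a). For $\rho\in\Omega_0$, the maps $z'_\rho,z''_\rho$ are induced by $g_{\bar\rho}d$ and $g_\rho d$. The change in $w$ is therefore
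$$\operatorname{tr}(z''_\rho x'_\rho+x''_\rho z'_\rho+z''_\rho z'_\rho)=\operatorname{tr}(g_\rho dx_\rho)+\operatorname{tr}(dg_{\bar\rho}x_\rho)+\operatorname{tr}(dg_{\bar\rho}dg_\rho).$$
This is the contribution of $\rho$ to $\phi$. ∎

Let $A_\alpha$ be the module with $x=0$, $\ker d=\operatorname{im}d$ and $\underline{\dim}\,V/\ker d=\alpha$. Its dimension vector is $\hat\alpha$.

**Proposition 2.2.** The product (2.1) descends to $\mathcal H$. The classes $[A_\alpha\oplus M]$, with $\alpha\in\mathbb N^I$ and $M$ an isomorphism class of representations of $Q$, form a basis. Incompatible modules have class zero. A compatible module $L=(V,d,x)$ has class
$$[L]=\psi(w(L))\,[A_\alpha\oplus H(L)],\qquad\alpha=\underline{\dim}\,V/\ker d.\tag{2.3}$$

*Proof.* Extend a homotopy of $M$ or $N$ by zero to $V_N\oplus V_M$. The value of $\phi$ is unchanged, since traces of triangular maps depend only on the diagonal blocks. For fixed $d_L$, the upper block of $x_L$ is merely translated. Summing in (2.1) shows that the relations span a two-sided ideal.

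By Lemma 2.1, the relations (2.2) are equivalent to (2.3) together with the vanishing of incompatible modules. This gives the basis. ∎

If $\Omega_0=\emptyset$, compatible modules are exactly the $\tau$-complexes of representations of $Q$. Inverting the $[A_\alpha]$ then recovers the ıHall algebra of [LW1, LR].

### 2.3. Products with acyclic modules

Put $r(\alpha,\beta)=\alpha\cdot\hat\beta+e(\alpha,\hat\beta)+e_0(\beta,\alpha)$. For a representation $M$ of $Q$,
$$\begin{aligned}
{}[A_\alpha]*[M]&=v^{\theta(\hat\alpha,m)}q^{\tau\alpha\cdot m+e(\alpha,m)}[A_\alpha\oplus M],\\
[M]*[A_\alpha]&=v^{\theta(m,\hat\alpha)}q^{\alpha\cdot m+e(m,\tau\alpha)}[A_\alpha\oplus M],\\
[A_\alpha]*[A_\beta]&=v^{\theta(\hat\alpha,\hat\beta)}q^{r(\alpha,\beta)}[A_{\alpha+\beta}].
\end{aligned}\tag{2.4}$$
To see this, note that the dot products count the possible upper blocks of $d$. Each such block can be conjugated to zero, because one of the two complexes is contractible. It remains to count compatible upper blocks of $x$.

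In the first line these vanish on $\operatorname{im}d$. In the second they take values in $\ker d$. In the third they are arbitrary on a complement of $\operatorname{im}d$; their restriction $\operatorname{im}d\to\operatorname{im}d$ is then determined for $\Omega_1$ and arbitrary for $\Omega_0$. In all cases $w=0$.

Let $O_M$ be the orbit of $M$ in its representation space. Define
$$o(\alpha,M)=\dim O_M+m\cdot\hat\alpha+e(\alpha,m)+e(m,\tau\alpha)+r(\alpha,\alpha),$$
$$U'_{\alpha,M}=v^{o(\alpha,M)}[A_\alpha\oplus M].$$
We have $r(\beta,\alpha)-r(\alpha,\beta)=\theta(\hat\alpha,\hat\beta)$. Indeed, $\Omega_0$ contributes zero to both sides, and $2e_1(\alpha,\hat\beta)=e_1(\hat\alpha,\hat\beta)$. Thus (2.4) becomes
$$\begin{gathered}
U'_{\alpha,0}*U'_{\beta,0}=U'_{\alpha+\beta,0},\\
U'_{\alpha,M}=v^{(\alpha-\tau\alpha,m)/2}\,U'_{\alpha,0}*U'_{0,M}=v^{(\tau\alpha-\alpha,m)/2}\,U'_{0,M}*U'_{\alpha,0}.
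\end{gathered}\tag{2.5}$$

### 2.4. Proof of Theorem A

Let $\mathbf f$ be generated by elements $\vartheta_i$ subject to the quantum Serre relations. It has skew derivations determined by
$$\partial_j1=0,\qquad\partial_j(f\vartheta_l)=v^{-c_{jl}}(\partial_jf)\vartheta_l+\delta_{jl}f.\tag{2.6}$$
Let $\mathcal Z=\mathbb Q[v^{\pm1/2},(1-v^{2n})^{-1}:n\geq1]$. A subscript $\mathcal Z$ denotes the $\mathcal Z$-subalgebra generated by the defining generators. Specializations refer to these forms. We quote two facts.

**(F1)** ([C1, Theorem B]; see also [KY].) There is a linear map $\iota:\mathbf f\to\widehat U^\imath$ with $\iota(1)=1$ such that $f\otimes k\mapsto\iota(f)k$ is a linear isomorphism $\mathbf f\otimes\mathbb Q(v^{1/2})[k_i]\to\widehat U^\imath$, and
$$\iota(f)B_i=\iota(f\vartheta_i)+(v-v^{-1})\iota(\partial_{\tau i}f)k_{\tau i},\qquad k_jB_i=v^{c_{\tau j,i}-c_{ji}}B_ik_j.\tag{2.7}$$
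(One obtains (2.7) by letting $B_i$ act on the right of $\widehat U/\sum E_j\widehat U$ and discarding monomials with more factors $K'$ than $K$.) It follows that $\widehat U^\imath_{\mathcal Z}=\iota(\mathbf f_{\mathcal Z})\,\mathcal Z[k_i]$.

**(F2)** (Ringel [Ri], Green [Gr].) Let $\circ$ be the Hall product of $Q$, obtained from (2.1) by keeping the terms with $d=0$. Then $\vartheta_i\mapsto[S_i]$ embeds the specialization of $\mathbf f_{\mathcal Z}$ in this Hall algebra. In finite type it is an isomorphism, and $\mathbf f_{\mathcal Z}$ has a dual PBW basis $\{\vartheta_M\}$ that specializes to $\{v^{\dim O_M}[M]\}$ for every $q$.

For a representation $M$ of $Q$, define
$$\partial_j[M]=\sum_{N\subset M,\ M/N\cong S_j}v^{\theta(\alpha_j,n)-2n_j}[N].$$
This operator satisfies (2.6) for $\circ$. To check this, consider the subrepresentations counted by $\partial_j([M]\circ[S_l])$.

- Those containing $S_l$ give $(\partial_j[M])\circ[S_l]$ times $v^{2\theta(\alpha_j,\alpha_l)-2\delta_{jl}}q^{e(\alpha_j,\alpha_l)}=v^{-c_{jl}}$.
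- The others occur only when $j=l$. They are the graphs of the $q^{m_j}$ linear maps $M_j\to S_j$, and each graph determines the upper block. Together they contribute $[M]$.

Now compute $[M]*[S_i]$, and put $j=\tau i$. A nonzero differential is a map $M_j\to S_i$. It gives a compatible module exactly when its kernel in $M$ is a subrepresentation $N$. The upper block of $x$ is then arbitrary, the homology is $N$, and $w=0$. Hence
$$[M]*[S_i]=[M]\circ[S_i]+(q-1)v^{\theta(m,\alpha_i)+2e(m,\alpha_i)}\sum_N[A_{\alpha_j}\oplus N].$$
Write $e_{ij}=e(\alpha_i,\alpha_j)$ and set
$$k'_j=v^{-c_{ij}/2}U'_{\alpha_j,0}=v^{1+(e_{ij}+3e_{ji})/2}[A_{\alpha_j}].\tag{2.8}$$
The second line of (2.4) turns the preceding formula into
$$[M]*[S_i]=[M]\circ[S_i]+(v-v^{-1})(\partial_j[M])*k'_j.$$

Map $\iota(f)$ to the image of $f$ under (F2), and extend by sending right multiplication by $k_j$ to right multiplication by $k'_j$. By the last formula, (2.5) and (2.7), this linear map intertwines right multiplication by all generators. It is therefore an algebra homomorphism. By (F2), (2.5) and Proposition 2.2 it is injective, and it is bijective in finite type. ∎

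## 3. Positivity of the product

From now on the Cartan matrix has type ADE. For $\lambda=(\alpha,M)$, put
$$U_\lambda=v^{(\alpha-\tau\alpha,m)/2}\,\mathbb K_\alpha\,\iota(\vartheta_M).$$
These elements form a $\mathcal Z$-basis of $\widehat U^\imath_{\mathcal Z}$ and specialize to the $U'_\lambda$. The bar involution is the anti-involution that inverts $v^{1/2}$ and fixes $B_i$ and $\mathbb K_i$. The *dual canonical basis* consists of the unique bar-invariant elements
$$C_\lambda\in U_\lambda+\sum_\mu v^{-1}\mathbb Z[v^{-1}]\,U_\mu$$
[C2, Theorem B, in its dual PBW form].

### 3.1. Sheaves

We work over $\mathbb F_2$ with mixed $\ell$-adic complexes. The Artin–Schreier sheaf $\mathcal L$ is then self-dual. "Pure" means pure of weight zero. We use the following results.

**(S1)** A class in the Grothendieck group is determined by its trace functions over all $\mathbb F_{2^n}$ [La, 1.1.2].

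**(S2)** Purity is preserved by proper direct image, intermediate extension, external product and smooth pullback. It is detected by smooth surjective pullback. The $j$-th perverse cohomology of a pure complex has weight $j$ [BBD, §5].

**(S3)** The Fourier–Deligne transform on a vector bundle, taken without shift, preserves purity [La, §1.3].

**(S4)** Let $\mathbb G_m$ act linearly on a vector space. Let $i_\pm$ be the inclusions of the attracting and repelling subspaces, and $p_\pm$ their projections to the fixed subspace. For an equivariant complex $P$ we have $\mathbb D\,p_{+!}i_+^*P\cong p_{-!}i_-^*\mathbb DP$, and $p_{+!}i_+^*P$ is pure if $P$ is [Bra].

Let $R$ be the Grothendieck ring of mixed complexes on $\operatorname{Spec}\mathbb F_2$. It is the group ring of the group of possible Frobenius eigenvalues. Let $v\in R$ be the class of $\overline{\mathbb Q}_\ell[-1](-\frac12)$, whose trace over $\mathbb F_{2^n}$ is $-2^{n/2}$.

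The ring $R$ is free over $\mathbb Z[v^{\pm1}]$, with a basis containing $1$. So $\widetilde R=R\otimes_{\mathbb Z[v^{\pm1}]}\mathcal Z$ contains $R$ and $\mathcal Z$, and $R\cap\mathcal Z=\mathbb Z[v^{\pm1}]$. Identities in $\widetilde R$ can be checked on traces, for all $n$ and both choices of $v^{1/2}$.

Let $R_{<0}$ be the span of the eigenvalues of negative weight. It is closed under products, contains $v^{-1}\mathbb Z[v^{-1}]$, and contains no nonzero self-dual element.

**Lemma 3.1.** Let $P$ be pure, and let the $P_\pi$ be pure perverse sheaves that are geometrically simple and pairwise geometrically non-isomorphic. If $[P]=\sum a_\pi[P_\pi]$ with $a_\pi\in R\cap\mathcal Z$, then $a_\pi\in\mathbb N[v^{\pm1}]$.

*Proof.* Write $a_\pi=\sum_j a_{\pi j}v^j$. Comparing the parts of weight $j$ gives $[{}^pH^jP]=\sum_\pi a_{\pi j}[P_\pi(-j/2)]$. So the $a_{\pi j}$ are Jordan–Hölder multiplicities. ∎

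Let $X_\nu$ be the variety of module structures on a fixed $V$ of dimension $\nu$, and let $G_V=\prod GL(V_i)$. For $\lambda=(\alpha,M)$ with $\hat\alpha+m=\nu$, let $O_\lambda$ be the locus of compatible modules with homology $M$ and $\underline{\dim}\,V/\ker d=\alpha$.

By Lemma 2.1(b), $O_\lambda$ is an orbit of the connected group $G_V\ltimes\mathfrak h_V$. Its dimension is $o(\lambda)$. Indeed, the differentials form an orbit of dimension $(m+\alpha)\cdot\hat\alpha$. For a fixed differential, the count in §2.3 shows that the possible $x$ have dimension
$$\dim O_M+e(\alpha,m+\hat\alpha)+e(m,\tau\alpha)+e_0(\alpha,\alpha).$$

The function $w$ is regular on $O_\lambda$. Let $D_\lambda$ and $\mathrm{IC}_\lambda$ be the extension by zero and the intermediate extension of
$$w^*\mathcal L\,[o(\lambda)]\,(o(\lambda)/2).$$
The perverse sheaf $\mathrm{IC}_\lambda$ is geometrically simple, pure, self-dual and $G_V$-equivariant. On $\mathfrak h_V\times X_\nu$ it satisfies
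$$\mathrm{act}^*\mathrm{IC}_\lambda\cong\mathrm{pr}^*\mathrm{IC}_\lambda\otimes\phi^*\mathcal L,\qquad\mathrm{act}(g,d,x)=(d,x+u(g)).\tag{3.1}$$
This holds over $O_\lambda$ by Lemma 2.1(c). It extends because intermediate extension commutes with smooth pullback and with tensoring by a rank one local system.

Call a class on $X_\nu$ *admissible* if, for every $n$, its trace function defines a linear functional on $\mathcal H$ over $\mathbb F_{2^n}$. Use the same term on products of these varieties. By Proposition 2.2 and (S1), the admissible classes form a free $R$-module with basis $[D_\lambda]$. The coefficient of $[D_\lambda]$ is $v^{o(\lambda)}$ times the class of the stalk at $A_\alpha\oplus M$.

By (3.1), $\mathrm{IC}_\lambda$ is admissible. Along a boundary orbit $O_\mu$, its stalk cohomology lies in degrees $j<-o(\mu)$ and has weights at most $j$. Therefore
$$[\mathrm{IC}_\lambda]\in[D_\lambda]+\sum_{O_\mu\subset\overline{O_\lambda}\setminus O_\lambda}R_{<0}[D_\mu].\tag{3.2}$$

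Pair admissible classes with $\widetilde R\otimes_{\mathcal Z}\widehat U^\imath_{\mathcal Z}$ by $\langle D_\lambda,U_\mu\rangle=\delta_{\lambda\mu}$. This pairing specializes to the evaluation of trace functions.

### 3.2. Proof of Theorem B

We prove at the same time that
$$\langle\mathrm{IC}_\lambda,C_\mu\rangle=\delta_{\lambda\mu}.\tag{3.3}$$
Let $\{L_\lambda\}$ be the basis dual to $\{\mathrm{IC}_\lambda\}$.

Let $i$ be the inclusion of the block upper triangular modules in $X_{m+n}$, and let $p$ be their projection to $X_m\times X_n$. Put $\operatorname{Res}_{m,n}=p_!i^*$. This functor preserves admissibility by Proposition 2.2. If
$$[\operatorname{Res}_{m,n}\mathrm{IC}_\pi]=\sum a_{\lambda\mu}^\pi[\mathrm{IC}_\lambda\boxtimes\mathrm{IC}_\mu],\qquad a_{\lambda\mu}^\pi\in R,$$
then (2.1) and the trace formula give
$$L_\lambda L_\mu=v^{\theta(m,n)}\sum_\pi a_{\lambda\mu}^\pi L_\pi.\tag{3.4}$$

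Apply (S4) to the ambient vector space of all pairs $(d,x)$, with $\mathbb G_m$ scaling $V_N$. It shows that $\operatorname{Res}_{m,n}\mathrm{IC}_\pi$ is pure and that $\overline{a_{\lambda\mu}^\pi}=a_{\mu\lambda}^\pi$, where the bar denotes duality in $R$. Since $\theta$ is antisymmetric, the semilinear map fixing all $L_\lambda$ is an anti-involution.

The orbits of $S_i$ and $A_{\alpha_i}$ lie in the closure of no other $O_\lambda$, by semicontinuity of the rank of $d$. So $B_i$ and $\mathbb K_i$ are among the $L_\lambda$, and this anti-involution is the bar involution.

By (3.2), $C_\lambda-L_\lambda$ lies in $\sum R_{<0}L_\mu$. It is bar-invariant, hence zero. This proves (3.3).

The coefficients in (3.4) therefore lie in $\mathcal Z$. Lemma 3.1 gives $a_{\lambda\mu}^\pi\in\mathbb N[v^{\pm1}]$. ∎

**Example.** In type AIII$_2$ take $Q=(1\to2)$, and let $P$ be its indecomposable of length two. Then
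$$B_2B_1=v^{1/2}C_{0,S_1\oplus S_2}+v^{-1/2}C_{0,P}+v^{-3/2}\mathbb K_1+v^{3/2}\mathbb K_2.$$

## 4. Positivity of the coproduct

We remain in characteristic $2$, so signs in linear algebra disappear.

### 4.1. The diagonal type

For the datum $(I\sqcup I',\mathrm{swap})$, the assignment
$$F_i\mapsto B_i,\qquad E_i\mapsto B_{i'},\qquad K_i\mapsto k_i,\qquad K_i'\mapsto k_{i'}$$
identifies $\widehat U$ with an ıquantum group. This defines its dual canonical basis [C2].

Let $\mathcal H^{\mathrm{dbl}}$ be the algebra of §2 for $Q\sqcup Q$. Its modules are tuples $(V,W,a,b,x,y)$. Here $a:V\to W$ and $b:W\to V$ preserve degree, $ab=ba=0$, $x\in E_V$ and $y\in E_W$. The simple modules in $V$ give the $F_i$, and those in $W$ give the $E_i$.

A homotopy consists of maps $p_\rho:V_{s\rho}\to W_{t\rho}$ and $p'_\rho:W_{s\rho}\to V_{t\rho}$. It has
$$z^V_\rho=bp_\rho+p'_\rho a,\qquad z^W_\rho=ap'_\rho+p_\rho b,\qquad\phi=\langle\xi^V,x\rangle+\langle\xi^W,y\rangle,$$
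where $z^V=(u^V,\xi^V)$ and $z^W=(u^W,\xi^W)$.

Let $\mathsf c$ be the Chevalley involution, which exchanges $E_i,K_i$ with $F_i,K_i'$. It preserves the dual canonical basis [C2, Theorem D]. Checking generators shows that the inclusion of the diagonal ıquantum group in $\widehat U_{I'}\otimes\widehat U_I$ is $(\mathsf c\otimes1)\Delta$. By uniqueness, the dual canonical basis of this tensor product is the product basis.

It therefore suffices to prove positivity for two maps, which we treat together:

- **Case $\epsilon=0$.** The map is $\Delta:\widehat U^\imath\to\widehat U^\imath\otimes\widehat U$, with $\tau$ arbitrary.
- **Case $\epsilon=1$.** The map is the inclusion $\widehat U^\imath\to\widehat U$, with $(I,\tau)$ of diagonal type.

Consider triples $(W,J,y)$ with $J$ odd, $J^2=\epsilon$ and $y\in E_W$. Write $\omega=\underline{\dim}\,W$. For $\epsilon=0$, the symbol $[W,J,y]$ is an element of $\mathcal H$. For $\epsilon=1$, define it to be the scalar $v^{-\kappa(\omega)}$ if $Jy_\rho=y_{\tau\rho}J$ for all $\rho$, and zero otherwise.

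In both cases these symbols satisfy (2.1) and (2.2), with $J$ in place of $d$. For $\epsilon=1$, formula (2.1) holds because two such commuting triples have $q^{(\omega\cdot\omega'+e(\omega,\omega'))/2}$ commuting triangular extensions. Formula (2.2) holds because $u(g)$ commutes with $J$ and $\phi$ vanishes on commuting triples.

### 4.2. A formula for the coproduct

A *frame* for $(V,d)$ is a tuple $(W,J,a,b)$, taken up to isomorphism of $W$, such that
$$J^2=\epsilon,\qquad ab=ba=0,\qquad bJa=d,\qquad(b,bJ):W\to V\oplus\tau V\text{ is injective}.$$
Here $(\tau V)_i=V_{\tau i}$. The last condition is analogous to Nakajima's stability condition.

Identifying $W$ with its image forces
$$J(s,t)=(t,\epsilon s),\qquad b(s,t)=s,\qquad a(s)=(0,ds).$$
Thus frames are exactly the $J$-stable graded subspaces with
$$\operatorname{im}d\oplus\tau\operatorname{im}d\ \subset\ W\ \subset\ \ker d\oplus\tau\ker d.\tag{4.1}$$

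**Lemma 4.1.** Let $(W,J,a,b)$ be a frame, and let $W'$ be a graded space with an odd operator $J'$. Every family $z_\rho:W_{s\rho}\to W'_{t\rho}$, $\rho\in\Omega^\pm$, has the form
$$z_\rho=J'g_\rho+g_{\tau\rho}J+p_\rho b.$$

*Proof.* Since $(b,bJ)$ is injective, we can write $z_\rho=f_\rho b+f'_\rho bJ$. Take $g_{\tau\rho}=f'_\rho b$ and $p_\rho=f_\rho+J'f'_{\tau\rho}$. ∎

**Proposition 4.2.** In either case, the specialization of the map under consideration is
$$\Phi[V,d,x]=\sum_{\text{frames}}\ \sum_{y\in E_W}v^{2\kappa(\omega)}\,[W,J,y]\otimes[V,W,a,b,x,y].\tag{4.2}$$

*Proof.* **Step 1: $\Phi$ respects (2.2).** Given $g\in\mathfrak h_V$ and a frame, put
$$\tilde g_\rho=ag_\rho b,\qquad p_\rho=Jag_\rho,\qquad p'_\rho=g_{\tau\rho}bJ.$$
From $d=bJa$ we get $z^V=z(g)$, $z^W=z(\tilde g)$ and $c(\tilde g)=c(g)$. Replace $(x,y)$ by $(x+u(g),y+u(\tilde g))$ in a summand of (4.2). The two phases involving $y$ cancel, and the remaining factor is $\psi(\phi(g,x))$.

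**Step 2: $\Phi$ is multiplicative.** Let $L$ occur in (2.1), and let $W$ be a frame for $L$. By (4.1), its intersection with $V_N\oplus\tau V_N$ is a frame $W_N$ for $N$, and its image in $V_M\oplus\tau V_M$ is a frame $W_M$ for $M$.

Fix $W_M,W_N$, of dimensions $\omega,\omega'$. There are $q^{\omega\cdot\omega'}$ graded splittings $W=W_N\oplus W_M$. Triples $(d_L,W,\text{splitting})$ correspond bijectively to block upper triangular $(J,a,b)$ with the prescribed diagonal blocks and with $J^2=\epsilon$, $ab=ba=0$. Indeed, $d_L=bJa$, and injectivity of $(b,bJ)$ follows from injectivity of its diagonal blocks.

Fix such $(J,a,b)$ and the diagonal blocks of $y$. For a lower block $\eta$ and an upper block $\zeta$ in $E_W$, put
$$S(\eta,\zeta)=\sum[W,J,y+\zeta]\otimes[V,W,a,b,x,y].$$
The sum is over the upper blocks of $x$ and $y$. The element $x$ is upper triangular, and $y$ has lower block $\eta$.

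Apply strictly upper triangular homotopies $g$ and $(p,0)$ to the two factors. They give
$$S(\eta,\zeta+u)=\psi(\langle\xi,\eta\rangle)\,S(\eta,\zeta),\qquad(u,\xi)=z(g)+z^W.$$
By Lemma 4.1, the upper blocks $u$ and $\xi$ are arbitrary. Hence $S(\eta,\zeta)=0$ for $\eta\ne0$, and $S(0,\zeta)=S(0,0)$ for all $\zeta$.

In $\Phi([M]*[N])$ we sum $S(\eta,0)$ over $\eta$. In $\Phi[M]\,\Phi[N]$ we sum $S(0,\zeta)$ over $\zeta$. The resulting coefficients of $v^{\theta(m,n)}S(0,0)$ are respectively
$$v^{2\kappa(\omega+\omega')}q^{-\omega\cdot\omega'}\qquad\text{and}\qquad v^{2\kappa(\omega)+2\kappa(\omega')+2\theta(\omega,\omega')}q^{e(\omega,\omega')}.$$
These are equal.

**Step 3: generators.** Put $j=\tau i$, so that $2\kappa(\alpha_i+\alpha_j)=2+2\delta_{ij}+e_{ij}+e_{ji}$. First let $\epsilon=0$.

The frames for $S_i$ are $0$, $V\oplus0$ and $V\oplus\tau V$. The first two contribute $1\otimes F_i$ and $B_i\otimes K_i'$. For the third, compatibility forces $y=0$: use $by=xb$ for an arrow $j\to i$, and preservation of $\operatorname{im}J$ for an arrow $i\to j$. By (2.8) and (2.4), the two tensor factors are
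$$v^{-1-(e_{ij}+3e_{ji})/2}k_j\qquad\text{and}\qquad v^{-1-2\delta_{ij}-(e_{ij}-e_{ji})/2}E_jK_i'.$$
So the third frame contributes $k_j\otimes E_jK_i'$.

For $A_{\alpha_i}$, (4.1) allows exactly one frame, and $(W,J,0)\cong A_{\alpha_i}$. Again $y=0$: use $ya=ax$ for $i\to j$, and preservation of $\operatorname{im}J$ for $j\to i$. By (2.5), the second tensor factor is $v^{-2\kappa(\alpha_i+\alpha_j)}K_iK_j'$. Thus $\Phi(k_i)=k_i\otimes K_iK_j'$, and $\Phi$ agrees with (1.1).

Now let $\epsilon=1$. Then $i\ne j$, $e_{ij}=e_{ji}=0$, and $V\oplus0$ is not a frame for $S_i$. Each two-dimensional frame above has $[W,J,0]=v^{-1}$. The same calculation gives $\Phi(B_i)=F_i+E_jK_i'$ and $\Phi(k_i)=K_iK_j'$. ∎

### 4.3. Proof of Theorem C

Fix $V,W$ of dimensions $\nu,\omega$. Let $P_2$ be one of the sheaves $\mathrm{IC}_\mu$ for $\mathcal H^{\mathrm{dbl}}$ in dimension $(\nu,\omega)$. For $\epsilon=0$, let $P_1$ be one of the $\mathrm{IC}_\lambda$ on $X_\omega$. For $\epsilon=1$, let $P_1$ be the constant sheaf on the smooth closed subvariety of commuting pairs $(J,y)$, normalized to be perverse and pure. Both $P_1$ and $P_2$ are equivariant and satisfy (3.1).

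We construct a pure complex $\Pi$ on $X_\nu$ whose trace function is
$$(d,x)\longmapsto\sum_{\text{frames of dimension }\omega}\ \sum_y\operatorname{tr}_{P_1}(J,y)\operatorname{tr}_{P_2}(a,b,x,y).\tag{4.3}$$

**The sum over $y$ preserves purity.** Let $Y$ be the variety of triples $s=(J,a,b)$ with $J^2=\epsilon$, $ab=ba=0$ and $(b,bJ)$ injective. Injectivity is an open condition. So $P_1\boxtimes P_2$ restricts to a pure perverse sheaf $F$ on $Y\times E_V\times E_W\times E_W$. Use coordinates $(s,x,y',y)$, where $y'$ is the argument of $P_1$.

Let $P$ be the complex on $Y\times E_V$ obtained by restricting $F$ to $y'=y$ and taking the direct image with compact support along $y$. Neither operation preserves purity in general, but we claim that $P$ is pure.

Substitute $y'=y+u$ and take the Fourier transform of $F$ in $y$. By (S3), this gives a pure complex $T$ on $Y\times E_V\times E_W\times E_W^*$. Its restriction to $(u,\xi)=(0,0)$ is $P$.

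Let $\Gamma$ be the vector space of pairs $(g,p)$, where $g\in\mathfrak h_W$ and $(p,0)$ is a homotopy for $\mathcal H^{\mathrm{dbl}}$. Define
$$h:\Gamma\times Y\times E_V\longrightarrow Y\times E_V\times E_W\times E_W^*,$$
$$h(g,p,s,x)=\big(s,\ x+u^V,\ u(g)+u^W,\ \xi(g)+\xi^W\big).$$
By Lemma 4.1, $h$ is a surjection of vector bundles over $Y$. Hence it is smooth.

Compute $h^*T$ by base change. Translate the integration variable $y$ by $u^W$, and apply (3.1) to both $P_1$ and $P_2$. The total phase is
$$\langle\xi(g),y\rangle+c(g)+\langle\xi^V,x\rangle+\langle\xi^W,y\rangle+\langle\xi(g)+\xi^W,\,y+u^W\rangle.$$
The terms involving $y$ cancel, leaving a function $f$ on $\Gamma\times Y\times E_V$. The projection formula gives
$$h^*T\cong\mathrm{pr}^*P\otimes f^*\mathcal L.$$
The left side is pure, so $P$ is pure by (S2).

**The sum over frames preserves purity.** Let $\mathcal F$ be the variety of pairs consisting of a differential $d$ and a frame of dimension $\omega$. The conditions (4.1) and $J$-stability are closed conditions in a product of Grassmannians. So $\mathcal F$ is projective over the variety of differentials.

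The map $Y\to\mathcal F$ is the $G_W$-torsor of bases of the tautological bundle. The equivariant perverse sheaf $F$ descends to the quotient by $G_W$, which is a vector bundle over $\mathcal F\times E_V$. Restricting to $y'=y$ and integrating there gives a complex on $\mathcal F\times E_V$ whose pullback is $P$. This complex is pure by (S2).

Let $\Pi$ be its direct image under the projective map $\mathcal F\times E_V\to X_\nu$. Then $\Pi$ is pure and has trace function (4.3).

**Conclusion.** By Proposition 4.2, $\Pi$ is admissible. By (3.3) and (4.2), the coefficient of $[\mathrm{IC}_\pi]$ in $[\Pi]$ is, up to an integral power of $v$:

- for $\epsilon=0$, the coefficient of $C_\lambda\otimes C_\mu$ in $\Delta C_\pi$;
- for $\epsilon=1$, the coefficient of $C_\mu$ in the image of $C_\pi$ under the inclusion.

These coefficients lie in $\mathcal Z$, because both maps send generators into the $\mathcal Z$-forms. Lemma 3.1 shows that they are Laurent polynomials with nonnegative integer coefficients. Together with §4.1, this proves Theorem C. ∎
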